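# A one-step proof of multiple sets exponential concentration, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan and Herry showed that the $k$-th eigenvalue of a metric probability space controls the concentration of the measure around $k$ separated sets. We prove their theorem from one application of the min–max formula, the identity $\cosh^2-\sinh^2=1$, and the Cauchy–Schwarz inequality in $\mathbb R^2$. There is no iteration and no auxiliary lemma. The argument gives the optimal concentration profile for every $k$, and raises the constant in the theorem from $(\log 5)/4$ to its best value $1/2$.

## 1. Statement and background

Let $(E,d)$ be a metric space with a Borel probability measure $\mu$. Write $A_r=\{x: d(x,A)<r\}$ and
$$|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},$$
with $|\nabla f|=0$ at isolated points. For $k\ge1$ define
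$$\lambda^{(k)}=\inf_V\ \sup_{f\in V\setminus\{0\}}\frac{\int|\nabla f|^2\,d\mu}{\int f^2\,d\mu},\tag{1}$$
where $V$ ranges over the $(k+1)$-dimensional spaces of bounded Lipschitz functions that inject into $L^2(\mu)$. On a compact Riemannian manifold these are the Laplace eigenvalues. Gozlan and Herry admit more test functions. That can only decrease $\lambda^{(k)}$, so Theorems 1 and 2 below also hold with their definition.

Throughout, $A_1,\dots,A_k$ are Borel sets with union $A$, and
$$0<r\le\tfrac12\min_{i\ne j}d(A_i,A_j).$$
For $k=1$, any $r>0$ is allowed. We put
$$\lambda=\lambda^{(k)},\qquad a=\min_i\mu(A_i),\qquad s=1-\mu(A),\qquad t=1-\mu(A_r).$$
The hypothesis $(\mu(A_1),\dots,\mu(A_k))\in\Delta_k$ of [GH] says that $\mu(A_i)+\mu(A)\ge1$ for all $i$, that is, $a\ge s$. The main theorem of that paper, [GH, Theorem 1.1], is the following statement with $c=(\log5)/4\approx0.402$.

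**Theorem 1.** *If $a\ge s$, then, with $c=1/2$,*
$$\mu(A_r)\ge1-(1-\mu(A))\exp\Big(-c\min\big(r^2\lambda,\ r\sqrt\lambda\big)\Big).$$

It is easier to prove a sharp inequality, which does not need the hypothesis $a\ge s$.

**Theorem 2.** *If $a>0$, then*
$$t\ \le\ \frac{s}{1+\dfrac{a}{a+s}\sinh^2\big(r\sqrt\lambda\big)}.\tag{2}$$

### Previous results

For $k=1$, exponential concentration from a spectral gap is due to Gromov and Milman [GM]. The optimal exponential rate in that case is $2\sqrt\lambda$; see Schmuckenschläger [S].

For $k+1$ subsets $X_0,\dots,X_k$ of a compact manifold, at mutual distances at least $D$, Chung, Grigor'yan and Yau [CGY] used the heat kernel to prove
$$D\sqrt{\lambda^{(k)}}\le\max_{i\ne j}\log\frac4{\mu(X_i)\mu(X_j)}.$$
Friedman and Tillich [FT] transferred estimates from graphs to compact manifolds and obtained
$$\mu(X)\mu(Y)\cosh^2\Big(d(X,Y)\sqrt{\lambda^{(1)}}\Big)\le(1-\mu(X))(1-\mu(Y))\tag{3}$$
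for disjoint $X,Y$, together with a version for $k+1$ sets. For $k=1$, inequality (2) is (3) with $X=A$ and $Y=E\setminus A_r$. On compact manifolds, that case of Theorem 2 is therefore theirs.

The argument of Gozlan and Herry is the simplest I know of for the full statement of Theorem 1. It iterates the estimate
$$(1+\lambda\varepsilon^2)(1-\mu(A_\varepsilon))\le1-\mu(A)\tag{4}$$
and then optimizes the step $\varepsilon$. It uses four lemmas: on enlargements of complements, on the growth ratios of $k+1$ sets, on smooth cutoffs, and on the optimization. The constant in (4) also needs a correction, as explained at the end of Section 3.

Funano and Sakurai [FS, Theorem 1.1] later proved a related bound on closed weighted manifolds, using Dirichlet eigenvalues and a similar iteration. For $a\ge s$ it gives $t\le s\exp(1-r\sqrt\lambda/2)$, which carries no information when $r\sqrt\lambda\le2$.

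### What is new

The main contribution is the proof in Section 2. A single test space replaces the iteration, the optimization and the comparison of growth ratios. To my knowledge, inequality (2) for all $k$ on metric spaces is also new, as are its equality cases and the optimal value $c=1/2$ (Section 3).

Testing a Poincaré inequality on exponentials of a Lipschitz function is a classical idea; see [AS, BL]. Here we use both exponentials $e^{\pm u}$ at once, with one free coefficient for each set and one shared coefficient.

## 2. The proof

**Proof of Theorem 2.** We may assume $t>0$ and $\lambda>0$, since otherwise (2) is trivial. Fix $0<\alpha<\sqrt\lambda$ and $0<R<\alpha r$. As $R/\alpha<r$, there is an $\alpha$-Lipschitz function $h:\mathbb R\to[0,R]$ that equals $R$ near $0$ and vanishes near $[r,\infty)$. Put $u=h(d(\cdot,A))$, and consider the bounded Lipschitz functions
$$f=\beta\cosh u+\sum_{i=1}^k\gamma_i\sinh h(d(\cdot,A_i)),\qquad(\beta,\gamma_1,\dots,\gamma_k)\in\mathbb R^{k+1}.$$
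The open sets $U_i=(A_i)_r$ are disjoint, so
$$f=\beta\cosh u+\gamma_i\sinh u\quad\text{on }U_i.$$
Near $A_i$, the function $f$ equals the constant $v_i=\beta\cosh R+\gamma_i\sinh R$. Near $E\setminus A_r$ it equals $\beta$. The sets $A_1,\dots,A_k,E\setminus A_r$ have positive measure, so these functions form a space of dimension $k+1$ in $L^2(\mu)$. Since $\alpha^2<\lambda$, definition (1) shows that one of them satisfies
$$\int Q\,d\mu<0,\qquad\text{where }Q=f^2-\alpha^{-2}|\nabla f|^2.$$

We have $Q=v_i^2$ on $A_i$ and $Q=\beta^2$ on $E\setminus A_r$. On $U_i\setminus A_i$, the chain rule and $|\nabla u|\le\alpha$ give
$$Q\ \ge\ (\beta\cosh u+\gamma_i\sinh u)^2-(\beta\sinh u+\gamma_i\cosh u)^2\ =\ \beta^2-\gamma_i^2.$$
The sets $U_i\setminus A_i$ have total measure $s-t$. Choose $j$ with $|\gamma_j|$ maximal and integrate, discarding the nonnegative contributions of the $A_i$ with $i\neq j$:
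$$a\,v_j^2+s\,\beta^2<(s-t)\,\gamma_j^2.$$
In particular $\gamma_j\ne0$. By the Cauchy–Schwarz inequality,
$$\gamma_j^2\sinh^2R=(v_j-\beta\cosh R)^2\le\Big(\frac1a+\frac{\cosh^2R}{s}\Big)\big(av_j^2+s\beta^2\big)\le\Big(\frac1a+\frac{\cosh^2R}{s}\Big)(s-t)\,\gamma_j^2.$$
Multiplying by $as/\gamma_j^2$ and using $\cosh^2R=1+\sinh^2R$, we get
$$t\,\big(a+s+a\sinh^2R\big)\le s\,(a+s).$$
Let $R\uparrow\alpha r$ and then $\alpha\uparrow\sqrt\lambda$. This gives (2). ∎

**Proof of Theorem 1.** If $s=0$ there is nothing to prove. Otherwise $a\ge s>0$, and (2) gives
$$t\le\frac{s}{G(r\sqrt\lambda)},\qquad G(x)=1+\tfrac12\sinh^2x.\tag{5}$$
It remains to check that $\log G(x)\ge\frac12\min(x^2,x)$.

For $0\le x\le1$, put $y=x^2/2\le1/2$. Since $\sinh^2x\ge x^2+x^4/3$,
$$e^y\le1+y+\frac{y^2}{2(1-y/3)}\le1+y+\tfrac23y^2\le G(x).$$
For $x\ge1$ we have $\sinh x\ge1$, so $G'(x)\ge\sinh^2x\ge G(x)/2$. Together with $\log G(1)\ge 1/2$, this gives $\log G(x)\ge x/2$. ∎

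Since $G(x)=(3+\cosh2x)/4\ge e^{2x}/8$, inequality (5) also gives $t\le8s\,e^{-2r\sqrt\lambda}$. Thus the exponential rate $2\sqrt\lambda$ holds for every $k$.

## 3. Optimality

This section is not needed for Theorems 1 and 2. Eigenvalues are those defined in (1).

**Proposition 3.** *For every $k\ge1$, $r>0$ and $\theta>0$, there are a compact set $E\subset\mathbb R$, a probability measure $\mu$ on $E$, and sets $A_1,\dots,A_k$ as in Section 1, such that $\lambda^{(k)}=1$, $a/s=\theta$, and equality holds in (2).*

**Proof.** Write $r=p+q$ with $p,q>0$, and set
$$\tau(x)=\frac1{\sinh x\cosh x}=\coth x-\tanh x,\qquad z_i=-p-2r(i-1).$$
Let $E=\{z_1,\dots,z_k\}\cup[-p,q]$ and $A_i=\{z_i\}$. Define
$$\mu=\frac1Z\Big(\tau(p)\sum_{i=1}^k\delta_{z_i}+\mathbf 1_{[-p,q]}(x)\frac{dx}{\cosh^2x}+\tau(q)\,\delta_q\Big),$$
where $Z$ is the normalizing constant. Then $E\setminus A_r=\{q\}$, so
$$Za=\tau(p),\qquad Zt=\tau(q),\qquad Zs=\tanh p+\coth q.$$
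As $p$ goes from $0$ to $r$, the ratio $a/s$ varies continuously from $\infty$ to $0$. Choose $p$ so that $a/s=\theta$. The addition formula for $\sinh$ gives
$$Z(s-t)=\frac{\sinh r}{\cosh p\cosh q},\qquad Z(a+s)=\frac{\sinh r}{\sinh p\sinh q}.$$
Hence $(s-t)(a+s)=at\sinh^2r$, that is,
$$t=\frac{s}{1+\frac a{a+s}\sinh^2r}.$$
Theorem 2 now forces $\lambda^{(k)}\le1$. It remains to show $\lambda^{(k)}\ge1$.

Every space $V$ in (1) contains a nonzero $f$ that vanishes at the $k$ points $0,z_2,\dots,z_k$. We apply the standard ground-state substitution, with ground state $\sinh x$. Since $\tau'(x)=-1/\sinh^{2}x-1/\cosh^{2}x$, almost everywhere on $[-p,q]$ we have
$$\frac{(f')^2-f^2}{\cosh^2x}=(\tau f^2)'+\frac{(f'-f\coth x)^2}{\cosh^2x}\ \ge\ (\tau f^2)'.$$
The function $\tau$ is odd, and $\tau f^2\to0$ at $0$ because $f(x)=O(|x|)$. Integrating over $[-p,0)$ and $(0,q]$ gives
$$\int_{-p}^q\frac{(f')^2}{\cosh^2x}\,dx\ \ge\ \int_{-p}^q\frac{f^2}{\cosh^2x}\,dx+\tau(p)f(-p)^2+\tau(q)f(q)^2=Z\int f^2\,d\mu.$$
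The left side is at most $Z\int|\nabla f|^2\,d\mu$. Therefore $\lambda^{(k)}\ge1$. ∎

Taking $\theta=1$ shows that the profile (5) is attained for every $k$ and $r$. Since $\log G(r)\sim r^2/2$ as $r\to0$, **Theorem 1 fails for every $c>1/2$**, even when $k$ is fixed. In particular, the value $c=1$ discussed in [GH] cannot be reached on general metric spaces.

**Remark on (4).** In the example with $\theta=r=1$ we have $s/t=G(1)<1.7$, whereas (4) with $\varepsilon=1$ would require $s/t\ge2$. So (4) does not hold in general for the eigenvalues (1).

Its derivation in the arXiv version of [GH] treats the cutoffs around $A_1,\dots,A_k$ and around $E\setminus A_\varepsilon$ as disjointly supported, but they can overlap on $A_\varepsilon\setminus A$. By (5), estimate (4) is true with $\lambda\varepsilon^2/2$ in place of $\lambda\varepsilon^2$. By Theorem 1, the main theorem of [GH] is true with the constant given there.
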